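\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sidon bases with nearly square-root growth]{Asymptotic Sidon bases of order 3 with nearly\\ square-root growth at infinitely many scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sidon set of integers has $O(x^{1/2})$ elements up to $x$. We show that an asymptotic Sidon basis of order $3$ can come arbitrarily close to this exponent. For every $\eps>0$ we construct such a basis whose counting function satisfies $S(x)\geq x^{3/8-\eps}$ for all large $x$, and $S(y)\geq y^{1/2-\eps}$ for some $y\in[x,x^2]$. The main new ingredient is a way of placing two nearly extremal Sidon sets, at the scales $N$ and $N^{3/2}$, so that they share no nonzero difference. The proof uses only linear algebra over finite fields and elementary probability.
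\end{abstract}

\maketitle

\section{Introduction}

We say that $S\subset\N$ is a \emph{Sidon set} if a sum of two of its elements determines the summands up to order. Let $S(x)$ count the elements of $S$ up to $x$. Counting sums gives $S(x)\ll x^{1/2}$, and finite Sidon sets attain this order of magnitude \cite{ET}. The central problem about infinite Sidon sets is Erd\H{o}s's conjecture that $S(x)\gg x^{1/2-\eps}$ can hold for all large $x$. We call the lower and upper limits of $\log S(x)/\log x$ the \emph{lower} and \emph{upper exponents} of $S$.

Work on this problem has followed two separate lines. The first seeks a bound valid at every scale. The greedy algorithm gives $S(x)\gg x^{1/3}$, Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a logarithmic factor, and Ruzsa \cite{Ruzsa} obtained $S(x)=x^{\sqrt2-1+o(1)}$ (see also Cilleruelo \cite{Cil}). The second joins together finite Sidon sets of maximal size. In this way Erd\H{o}s (see \cite{Stohr}) and Kr\"uckeberg \cite{Kru} found Sidon sets with $\limsup S(x)/x^{1/2}>0$. These sets are very thin between their dense scales; Wang and Yang \cite{WY} note that the construction can be carried out with lower exponent $1/4$.

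A set is an \emph{asymptotic basis of order $3$} if all large integers are sums of three of its elements. This forces $S(x)\gg x^{1/3}$ at every scale. Answering a question of Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}, Pilatte \cite{Pil} proved that a Sidon set can be such a basis. He combined Cilleruelo's construction with a deep equidistribution theorem of Sawin \cite{Sawin}. Niu \cite{Niu} refined this argument so as to make one summand small. Both bases have upper exponent at most $0.35$, which suggests the following question.

\begin{problem}\label{problem}
How large can the upper exponent of an asymptotic Sidon basis of order $3$ be?
\end{problem}

We show that the supremum is $1/2$, as it is for arbitrary Sidon sets. To state the result, let $\Gamma$ be the function on $(0,\infty)$ which takes the values below, is linear between them, and satisfies $\Gamma(3u)=3\Gamma(u)$. Put $\gamma(u):=\Gamma(u)/u$.
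\[
\begin{array}{c|ccccccc}
u&6&8&9&10&12&15&18\\ \hline
\Gamma(u)&3&3&4&4&6&6&9\\
\gamma(u)&1/2&3/8&4/9&2/5&1/2&2/5&1/2
\end{array}
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are a constant $\lambda>0$ and a Sidon set $S\subset\N$ which is an asymptotic basis of order $3$ and satisfies
\[
S(x)\geq x^{\gamma(\lambda\log x)-\eps}
\]
for all large $x$. In particular, for all large $x$,
\begin{enumerate}[label=(\roman*)]
\item $S(x)\geq x^{3/8-\eps}$, and
\item $S(y)\geq y^{1/2-\eps}$ for some $y\in[x,x^2]$.
\end{enumerate}
\end{theorem}

The theorem falls short of Erd\H{o}s's conjecture, and it does not improve Ruzsa's bound for the lower exponent. It compares with the earlier constructions as follows.
\begin{center}
\begin{tabular}{c|c|c|l}
Lower exponent&Upper exponent&Basis of order 3&Reference\\ \hline
$1/4$&$1/2$&no&\cite{Stohr,Kru,WY}\\
$\sqrt2-1$&$\sqrt2-1$&no&\cite{Ruzsa,Cil}\\
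$0.35$&$0.35$&yes&\cite{Pil}\\
$\geq3/8-\eps$&$\geq1/2-\eps$&yes&Theorem~\ref{thm:main}
\end{tabular}
\end{center}

The difficulty is to reach the exponent $1/2$ without first dropping to $1/3$. Suppose that $n$ elements have been chosen and that we want to add an evenly distributed Sidon set of size $N^{1/2}$ in $[1,N]$. The classical method deletes one new element for each old difference (see for instance \cite{OB}), so it requires $N^{1/2}\gg n^2$. The new set then has only about $n$ elements below $nN^{1/2}\gg n^3$.

Nested algebraic constructions meet the same barrier. The parabola $\{(x,x^2):x\in L\}$, which goes back to Erd\H{o}s and Tur\'an \cite{ET}, is a Sidon subset of $L^2$ for any finite field $L$ of odd order. It contains the parabola over every subfield. However, the degree at least doubles in each proper extension, and this again produces scales with exponent at most $1/3$.

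We use instead two fields $L'$ and $L$, of degrees $2$ and $3$ over a common subfield $F$. We identify the old plane $L'\times L'$ with the subspace $F\times L$ of the new plane $L\times L$, by an $F$-linear map fixing $(0,1)$. A chord of the new parabola is parallel to the old plane only if its endpoints have parameters in the same coset of $F$. Along such a coset, the slope of a chord, \emph{computed in the old field $L'$}, is the average of the slopes of the tangents at its endpoints. A few linear conditions on each coset therefore keep these slopes away from all the slopes used by the old set. This keeps a subset of the new parabola of nearly full exponent, although the old set has far more differences than the new one has points.

The ratio $3/2$ cannot be used forever, because the old degree must be even. We therefore let the degrees grow like $3,4,6,9,12,18,\ldots$, and the steps of ratio $4/3$ are responsible for the exponent $3/8$.

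For the basis property we write a vector as the sum of a point of a new parabola and of two points on opposite old parabolas. Covering a plane by sums of parabolas is familiar from Ruzsa's work \cite{Just}. To pass to the integers we borrow an idea of Pilatte \cite{Pil}: the coordinates are separated by random digits, small enough that sums of two elements produce no carries, yet large enough that sums of three take every value. No information about primes in progressions is needed, so we also obtain an elementary proof of Pilatte's theorem.

\section{Notation}

We write $f\ll g$ or $f=O(g)$ if $|f|\leq Cg$ for an absolute constant $C$. Terms written $o(\cdot)$ may depend on the fixed parameters and on the outcome of the random choices. For a prime $q$, we identify $\F_q$ with $\{0,\ldots,q-1\}$ when its elements are used as digits.

For $x$ in a field of odd characteristic, let $\pi(x):=(x,x^2)$. Then
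\begin{equation}\label{eq:chord}
\pi(x)-\pi(x')=(x-x')\,(1,\,x+x').
\end{equation}
Hence a nonzero difference $\pi(x)-\pi(x')$ determines $(x,x')$, and a sum $\pi(x)+\pi(y)$ determines $\{x,y\}$.

If $Y_1,Y_2,\ldots$ are nonnegative random variables, then Markov's inequality and the Borel--Cantelli lemma show that, almost surely,
\begin{equation}\label{eq:markov}
Y_j\leq j^2\,\E[Y_j]\quad\text{for all large }j.
\end{equation}
The same holds with conditional expectations on the right.

\section{Construction}

The next lemma supplies labels which can be read from a sum of two elements but put no constraint on a sum of three. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:aux}
For every large prime $q\equiv1\pmod 3$, there are disjoint sets $A_0,A_1\subset\pi(\F_q)$ with $(0,0)\in A_0$ and
\[
A_0+A_0+A_0=A_0+A_0+A_1=\F_q^2.
\]
\end{lemma}

Fix $\eps>0$ and an integer $K\geq\max(100,6/\eps)$, and let $M:=9K+2$. Fix a prime $q\geq65^{3K}$ and sets $A_0,A_1$ as in Lemma~\ref{lem:aux}. Define
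\[
(s_1,s_2,s_3):=(3,4,6),\qquad s_{j+3}:=3s_j,\qquad d_j:=Ks_j,\qquad f_j:=d_j-d_{j-1}.
\]
Checking one period shows that $f_j$ divides both $d_{j-1}$ and $d_j$, and that
\begin{equation}\label{eq:degrees}
f_j+d_j\leq2d_{j-1},\qquad 25s_j\leq f_j\leq d_{j-2},\qquad \tfrac49s_j\leq s_{j-2}\leq\tfrac12s_j .
\end{equation}
Let $L_j:=\F_{q^{d_j}}$ and $F_j:=\F_{q^{f_j}}$, so that $F_j$ is a subfield of both $L_{j-1}$ and $L_j$. Let $W_j:=L_j\times L_j$, and write $\pi_j:L_j\to W_j$ for the map $\pi$.

\begin{definition}[$\iota_j$, $V_j$, $V$]
For $j\geq2$, fix an injective $F_j$-linear map
\[
\iota_j:F_j\times L_j\to W_{j-1}\qquad\text{with}\qquad\iota_j(0,1)=(0,1).
\]
It exists because $f_j+d_j\leq2d_{j-1}$. Let $V_j$ be the quotient of $W_{j-1}\oplus W_j$ in which each $w\in F_j\times L_j$ is identified with $\iota_j(w)$. Thus
\[
V_j=W_{j-1}+W_j,\qquad W_{j-1}\cap W_j=F_j\times L_j,\qquad\dim_{\F_q}V_j=3d_{j-1}.
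\]
For $j\geq3$, extend the identity map of $W_{j-1}$ in any way to an injective $\F_q$-linear map $V_{j-1}\to V_j$. We regard these maps as inclusions and put $V:=\bigcup_jV_j$.
\end{definition}

For $y\in L_j$, write $\iota_j(1,y)=(\phi_j(y),\psi_j(y))$. Let $\tau_j(y):=\psi_j(y)/\phi_j(y)\in L_{j-1}$ if $\phi_j(y)\neq0$, and $\tau_j(y):=0$ otherwise. The map $\tau_j$ converts slopes in $W_j$ into slopes in $W_{j-1}$. For $e\in F_j$ we have $\iota_j(0,e)=(0,e)$, and therefore
\begin{equation}\label{eq:slope}
\phi_j(y+e)=\phi_j(y),\qquad\text{and}\qquad\tau_j(y+e)=\tau_j(y)+\frac e{\phi_j(y)}\quad\text{if }\phi_j(y)\neq0 .
\end{equation}

\begin{definition}[$X_{j,i}$, $E_j$, $P_{j,i}$]\label{def:pieces}
Choose the following objects independently and uniformly at random, where $1\leq i\leq M$:
\begin{itemize}
\item for $j\geq1$, an $\F_q$-linear map $h_j:L_j\to\F_q^{s_j}$ and vectors $c_{j,i}\in\F_q^{s_j}$;
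\item for $j\geq2$ and each coset $C\in L_j/F_j$, vectors $b_{j,i}(C)\in\F_q^{s_{j-1}}$;
\item for $j\geq2$ and $i\geq3$, vectors $t_{j,i}\in V_j$.
\end{itemize}
For $j\geq2$, let
\[
X_{j,i}:=\big\{x\in L_j:\ h_j(2x)=c_{j,i},\ \ h_{j-1}(\tau_j(2x))=b_{j,i}(x+F_j)\big\}.
\]
Let $E_j$ be the set of $x\in L_j$ such that $\pi_j(x)-\pi_j(x')=\pi_k(y)-\pi_k(y')\neq0$ for some $x'\in L_j$ and some $y,y'$ in a common set $X_{k,i'}$ with $k\leq j-2$. Call $x\in X_{j,i}$ \emph{bad} if at least one of the following holds:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $c_{j,i}=c_{j,i'}$ for some $i'\neq i$;
\item\label{B2} $b_{j,i}(x+F_j)=c_{j-1,i'}$ for some $i'$;
\item\label{B3} $x\in E_j$.
\end{enumerate}
Let $X^*_{j,i}$ consist of the remaining elements of $X_{j,i}$. The \emph{pieces of level $j$} are the subsets of $V_j$ given by
\[
P_{j,1}:=\pi_j(X^*_{j,1}),\qquad P_{j,2}:=-\pi_j(X^*_{j,2}),\qquad P_{j,i}:=t_{j,i}+\pi_j(X^*_{j,i})\quad(3\leq i\leq M).
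\]
\end{definition}

Put $\rho_j:=q^{-s_j-s_{j-1}}$ and $N_j:=\rho_jq^{d_j}$. Even after conditioning on all the choices other than $c_{j,i}$ and the vectors $b_{j,i}(C)$, each $x\in L_j$ lies in $X_{j,i}$ with probability exactly $\rho_j$.

\begin{lemma}\label{lem:sizes}
Almost surely, for every $i$ and as $j\to\infty$, the set $X_{j,i}$ has at most $q^{o(s_j)}N_j$ elements, of which at most $q^{-s_{j-1}+o(s_j)}N_j$ are bad.
\end{lemma}

\begin{proof}
We have $\E|X_{j,i}|=N_j$, so the first claim follows from \eqref{eq:markov}. The vectors $c_{j,i'}$ ($i'\neq i$) and $c_{j-1,i'}$ are independent of the data defining $X_{j,i}$. Hence the expected number of elements satisfying \ref{B1} or \ref{B2} is at most $2Mq^{-s_{j-1}}N_j$.

By \eqref{eq:chord}, each pair $(y,y')$ accounts for at most one element of $E_j$. Using the first claim and \eqref{eq:degrees},
\[
|E_j|\leq\sum_{k\leq j-2}\ \sum_{i'\leq M}|X_{k,i'}|^2\leq q^{2(K-1)s_{j-2}+o(s_j)}\leq q^{d_j-s_j+o(s_j)}.
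\]
Since $E_j$ depends only on choices made at levels up to $j-2$, the conditional expectation of $|X_{j,i}\cap E_j|$ given $E_j$ is $\rho_j|E_j|$. The second claim now follows from \eqref{eq:markov}.
\end{proof}

We turn vectors into integers by writing digits in base $8q$, at positions $1,2,3,\ldots$. For $\nu\geq1$, call $B_\nu:=\{\nu^2,\nu^2+1\}$ a \emph{label pair}, and call all other positions \emph{data positions}. Choose a basis of $V$ whose first $3d_{j-1}$ vectors span $V_j$ for each $j$, and attach its vectors in order to the data positions. Let $\ell_j=3d_{j-1}+O(\sqrt{d_j})$ be the position of the last basis vector of $V_j$.

We say that $P_{j,i}$ \emph{owns} the five pairs $B_\nu$ with $0\leq\nu-5(jM+i)\leq4$. No pair has two owners. As $\ell_j$ grows exponentially, we may fix $j_0\geq3$ such that, for $j\geq j_0$, all pairs owned by pieces of level $j$ lie before position $\ell_{j-1}$. Let $\mathcal P$ be the disjoint union of the pieces of level at least $j_0$. An element of $\mathcal P$ is thus a vector together with the index $(j,i)$ of its piece.

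\begin{definition}[$\ell(a)$, $x_k(a)$, $r_k(a)$, $n_a$, $S$]\label{def:S}
Let $a\in\mathcal P$ have level $j$. Choose an integer $\ell(a)$ uniformly in $(\ell_{j-1},\ell_{j+1}]$. If $a$ has a nonzero coordinate beyond position $\ell(a)$, discard $a$. Otherwise define $x_k(a)\in\F_q$ for $k\leq\ell(a)$ as follows.
\begin{itemize}
\item At a data position, $x_k(a)$ is the corresponding coordinate of $a$.
\item On a label pair lying entirely before position $\ell(a)$, the two values form a uniformly random point of $A_1$ if the piece of $a$ owns the pair, and of $A_0$ if it does not.
\item If $\ell(a)$ belongs to a label pair, the values on this pair up to position $\ell(a)$ are uniformly random in $\F_q$.
\end{itemize}
Choose also $r_k(a)$ uniformly in $\{0,1,2,3\}$ for $k\leq\ell(a)$. All these choices are made independently. Put $x_k(a)=r_k(a)=0$ for $k>\ell(a)$, and
\[
n_a:=\sum_{k\geq1}\big(x_k(a)+qr_k(a)\big)(8q)^{k-1}.
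\]
Let $S$ be the set of the integers $n_a$, where $a$ runs over the elements of $\mathcal P$ that were not discarded.
\end{definition}

Each $n_a$ is positive, because $(0,0)\notin A_1$. We shall see that $S$ is always a Sidon set, and that it almost surely has the other properties in Theorem~\ref{thm:main}.

\section{Sidon property}

\begin{lemma}\label{lem:differences}
Let $a,a'\in P_{j,i}$ and $b,b'\in P_{k,i'}$ satisfy $a-a'=b-b'\neq0$. Then $(j,i)=(k,i')$, $a=b$ and $a'=b'$.
\end{lemma}

\begin{proof}
Within one piece, a nonzero difference determines its terms, by \eqref{eq:chord}. So it suffices to prove that $(j,i)=(k,i')$. Assume that $k\leq j$. Translating or negating a set does not change its difference set, so there are $x,x'\in X^*_{j,i}$ and $y,y'\in X^*_{k,i'}$ with
\[
\pi_j(x)-\pi_j(x')=\pi_k(y)-\pi_k(y')\neq0.
\]
If $k\leq j-2$, then $x\in E_j$, which is excluded by \ref{B3}.

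Suppose that $k=j-1$. The difference then lies in $W_{j-1}\cap W_j=F_j\times L_j$, so $e:=x-x'\in F_j$. Applying $\iota_j$ to \eqref{eq:chord}, we obtain in $W_{j-1}$ the equality
\[
e\,\big(\phi_j(x+x'),\,\psi_j(x+x')\big)=(y-y')\,(1,\,y+y').
\]
Hence $\phi_j(x+x')\neq0$ and $\tau_j(x+x')=y+y'$. As $2x=(x+x')+e$ and $2x'=(x+x')-e$, equation \eqref{eq:slope} gives
\[
\tau_j(2x)+\tau_j(2x')=2y+2y'.
\]
Now apply $h_{j-1}$. Since $x$ and $x'$ lie in the same coset of $F_j$, we get $2b_{j,i}(x+F_j)=2c_{j-1,i'}$, which is excluded by \ref{B2}.

Therefore $k=j$. Then $x=y$ by \eqref{eq:chord}, so $c_{j,i}=h_j(2x)=c_{j,i'}$. By \ref{B1}, $i=i'$.
\end{proof}

\begin{lemma}\label{lem:sidon}
If $n_a+n_b=n_c+n_d$, then $(a,b)=(c,d)$ or $(a,b)=(d,c)$. In particular, the map $a\mapsto n_a$ is injective and $S$ is a Sidon set.
\end{lemma}

\begin{proof}
All digits are less than $4q$, so neither addition produces a carry. Comparing digits modulo $q$ gives
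\begin{equation}\label{eq:digits}
x_k(a)+x_k(b)=x_k(c)+x_k(d)\quad\text{in }\F_q,\text{ for all }k.
\end{equation}
Let $P$ be a piece of level at least $j_0$. One of its five label pairs contains none of $\ell(a),\ell(b),\ell(c),\ell(d)$. On that pair, each of the four elements carries a point of $A_1$ if it comes from $P$, and a point of $A_0$ otherwise. This includes elements which end before the pair, as $(0,0)\in A_0$. A sum of two points of the parabola determines them, so by \eqref{eq:digits} the two sides have the same number of terms from $P$.

This holds for every $P$. After exchanging $c$ and $d$ if necessary, $a$ and $c$ come from the same piece, and so do $b$ and $d$. At the data positions, \eqref{eq:digits} says that $a-c=d-b$ in $V$. If this vector is zero, then $(a,b)=(c,d)$. Otherwise Lemma~\ref{lem:differences} gives $(a,b)=(d,c)$.
\end{proof}

\section{Asymptotic basis of order 3}

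For $j\geq3$, $3\leq i\leq M$ and $v\in V_j$, let $R_{j,i}(v)$ be the number of solutions of
\begin{equation}\label{eq:rep}
\pi_j(x)+\pi_{j-1}(y)-\pi_{j-1}(z)=v,\qquad(x,y,z)\in X_{j,i}\times X_{j-1,1}\times X_{j-1,2}.
\end{equation}
Put
\begin{equation}\label{eq:mu}
\mu_j:=\frac{N_jN_{j-1}^2}{|V_j|}=q^{f_j}\rho_j\rho_{j-1}^2\geq q^{f_j-6s_j}.
\end{equation}

\begin{lemma}\label{lem:variance}
Let $v$ be uniform in $V_j$ and independent of all other choices. Then $R_{j,i}(v)$ has mean $\mu_j$ and variance $O(q^{f_j+1})$.
\end{lemma}

\begin{proof}
Given the linear maps $h_j$, $h_{j-1}$ and $h_{j-2}$, the three sets in \eqref{eq:rep} are independent. Each triple thus belongs to their product with probability $\rho_j\rho_{j-1}^2$, which gives the mean.

The quantity $|V_j|\,\E[R_{j,i}(v)^2]$ is the sum, over the solutions of
\begin{equation}\label{eq:six}
\pi_j(x)+\pi_{j-1}(y)-\pi_{j-1}(z)=\pi_j(x')+\pi_{j-1}(y')-\pi_{j-1}(z')
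\end{equation}
with $x,x'\in L_j$ and $y,y',z,z'\in L_{j-1}$, of the probability that both triples belong to the product. Write
\[
e:=x-x',\qquad\xi:=\phi_j(2x),\qquad\alpha:=y-y',\qquad\beta:=z-z'.
\]
As in Lemma~\ref{lem:differences}, any solution has $e\in F_j$, and $\pi_j(x)-\pi_j(x')$ is the point $(e\xi,\omega)$ of $W_{j-1}$, where $\omega$ depends only on $x$ and $e$. So \eqref{eq:six} becomes
\[
\beta=\alpha+e\xi,\qquad\beta(z+z')-\alpha(y+y')=\omega.
\]
If $\alpha=\beta=0$, the two triples coincide; there are $q^{d_j+2d_{j-1}}=q^{f_j}|V_j|$ such solutions. Each choice of $(x,e,\alpha)\in L_j\times F_j\times L_{j-1}$ gives at most $q^{d_{j-1}}$ other solutions. These number at most $q^{d_j+f_j+2d_{j-1}}=q^{2f_j}|V_j|$ in total.

Call $(x,e,\alpha)$ \emph{generic} if
\[
e\neq0,\qquad\xi^2\notin\F_q,\qquad\alpha\notin F_{j-1},\qquad\alpha+e\xi\notin F_{j-1},\qquad\alpha\notin\F_q\,e\xi+\F_q\,e/\xi.
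\]
The map $\phi_j$ is $F_j$-affine. It is not constant, since otherwise $\iota_j$ would inject $\{0\}\times L_j$ into the smaller set $\{0\}\times L_{j-1}$. Each of its values is therefore taken by a proportion at most $q^{-f_j}$ of $L_j$, so $\xi^2\in\F_q$ for a proportion at most $2q^{1-f_j}$ of the elements $x$. The conditions on $\alpha$ exclude a proportion at most $3q^{f_{j-1}-d_{j-1}}=3q^{-d_{j-2}}\leq3q^{-f_j}$, and $e=0$ accounts for a proportion $q^{-f_j}$. Altogether, \eqref{eq:six} has $O(q^{f_j+1}|V_j|)$ non-generic solutions, and we bound their probabilities by $1$.

Consider a generic solution. By \eqref{eq:slope}, both triples belong to the product if and only if two groups of conditions hold. The first is
\[
h_j(e)=0,\qquad h_{j-1}(e/\xi)=h_{j-1}(\alpha)=h_{j-1}(\beta)=0.
\]
It has probability $q^{-s_j-3s_{j-1}}$, because $e\neq0$ and $e/\xi,\alpha,\beta$ are linearly independent over $\F_q$. The second prescribes, in terms of the linear maps, the values of $c_{j,i}$, $b_{j,i}(x+F_j)$, $c_{j-1,1}$, $c_{j-1,2}$ and of
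\[
b_{j-1,1}(y+F_{j-1}),\quad b_{j-1,1}(y'+F_{j-1}),\quad b_{j-1,2}(z+F_{j-1}),\quad b_{j-1,2}(z'+F_{j-1}).
\]
These are eight different independent variables, since $\alpha,\beta\notin F_{j-1}$. So the second group has conditional probability $q^{-s_j-3s_{j-1}-4s_{j-2}}$. The product of the two probabilities is $(\rho_j\rho_{j-1}^2)^2$, and hence
\[
\E[R_{j,i}(v)^2]\leq q^{2f_j}(\rho_j\rho_{j-1}^2)^2+O(q^{f_j+1})=\mu_j^2+O(q^{f_j+1}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cover}
Almost surely, the following holds for all large $j$. For every $v\in V_j$ there is an index $i$ such that
\[
v=a+b+c,\qquad(a,b,c)\in P_{j,i}\times P_{j-1,1}\times P_{j-1,2},
\]
has at least $\mu_j/4$ solutions. Any two of these solutions differ in all three entries.
\end{lemma}

\begin{proof}
Call $v\in V_j$ \emph{$i$-poor} if \eqref{eq:rep} has fewer than $\mu_j/4$ solutions without a bad entry. By Lemma~\ref{lem:variance} and Chebyshev's inequality, the expected proportion of vectors $v$ with $R_{j,i}(v)<\mu_j/2$ is
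\[
\ll q^{f_j+1}\mu_j^{-2}\leq q^{1-f_j+12s_j}\leq q^{1-13s_j}.
\]
By \eqref{eq:markov}, this proportion is almost surely at most $q^{-s_j}$ for large $j$.

By Lemma~\ref{lem:sizes}, at most $q^{-s_{j-2}+o(s_j)}\mu_j|V_j|$ triples in $X_{j,i}\times X_{j-1,1}\times X_{j-1,2}$ have a bad entry. So the proportion of $v$ for which more than $\mu_j/4$ solutions have a bad entry is at most $q^{-s_{j-2}+o(s_j)}$. Since $s_{j-2}\geq\frac49s_j$, the $i$-poor vectors almost surely have density at most $q^{-s_j/3}$ for all large $j$ and all $i\geq3$.

The translations $t_{j,i}$ have not been used so far, so we may fix everything else. For large $j$, the probability that there exists $v\in V_j$ such that $v-t_{j,i}$ is $i$-poor for every $3\leq i\leq M$ is at most
\[
|V_j|\,q^{-(M-2)s_j/3}=q^{3d_{j-1}-3d_j}=q^{-3f_j}.
\]
This is summable, and the first assertion follows from the Borel--Cantelli lemma.

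If two solutions agree in one entry, their other entries give a difference common to two distinct pieces. By Lemma~\ref{lem:differences} this difference is zero, so the solutions are equal.
\end{proof}

From now on we fix an outcome of Definition~\ref{def:pieces} for which Lemma~\ref{lem:cover} holds. Probabilities refer to the choices in Definition~\ref{def:S}.

\begin{lemma}\label{lem:basis}
Almost surely, $S$ is an asymptotic basis of order $3$.
\end{lemma}

\begin{proof}
Let $m$ be large and put $m_1:=m$. As long as $m_k\geq10q$, let $y_k\in[2q,10q)$ be congruent to $m_k$ modulo $8q$, and put $m_{k+1}:=(m_k-y_k)/(8q)\geq1$. At the first index $\ell$ with $m_\ell<10q$, put $y_\ell:=m_\ell$. Then
\[
m=\sum_{k\leq\ell}y_k(8q)^{k-1}.
\]
Define $j$ by $\ell_{j-1}<\ell\leq\ell_j$. Let $v\in V_j$ have coordinate $y_k\bmod q$ at each data position $k\leq\ell$, and coordinate $0$ at later positions. Take a solution $(a,b,c)$ from Lemma~\ref{lem:cover}. We describe random choices for which $n_a+n_b+n_c=m$.

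Choose $\ell(a)=\ell(b)=\ell(c)=\ell$, which is allowed at both levels $j$ and $j-1$. Since $b,c\in V_{j-1}$ and $a=v-b-c$, none of the three elements is discarded. Each label pair has at most one owner, so Lemma~\ref{lem:aux} lets us arrange
\begin{equation}\label{eq:match}
x_k(a)+x_k(b)+x_k(c)\equiv y_k\pmod q
\end{equation}
on every pair lying entirely before $\ell$. On a pair containing $\ell$, give $a$ the residues of the $y_k$, and give $b$ and $c$ zeros. Now \eqref{eq:match} holds for all $k\leq\ell$, and in every case $x_\ell(b)=x_\ell(c)=0$.

The integer $y_k-x_k(a)-x_k(b)-x_k(c)$ is a multiple of $q$ and is less than $10q$. It exceeds $-q$: for $k<\ell$ because $y_k\geq2q$, and for $k=\ell$ because $x_\ell(b)=x_\ell(c)=0$. Hence it equals $q(r_k(a)+r_k(b)+r_k(c))$ for suitable values in $\{0,1,2,3\}$. With these choices, $n_a+n_b+n_c=m$.

For large $m$ we have $\ell_{j+1}\ll\ell\leq3d_j=3Ks_j$. The choices just described therefore have probability at least
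\[
\ell_{j+1}^{-3}\,q^{-6\sqrt\ell}\,64^{-\ell}\geq65^{-\ell}\geq q^{-s_j}.
\]
Different solutions involve different elements of $\mathcal P$, so they give independent events. By \eqref{eq:mu} and \eqref{eq:degrees},
\[
\mathbb P(m\notin S+S+S)\leq\exp\big(-\tfrac14\mu_jq^{-s_j}\big)\leq\exp\big(-\tfrac14q^{18s_j}\big).
\]
At most $(8q)^{3Ks_j+1}$ integers $m$ correspond to a given $j$. The probabilities are thus summable over $m$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Counting function}

\begin{lemma}\label{lem:count}
Almost surely, for all large $\ell$,
\[
S\big((8q)^\ell\big)\geq q^{(\gamma(t/K)-5/K)\,t},
\]
where $t=\ell-O(\sqrt\ell)$ is the number of data positions up to $\ell$.
\end{lemma}

\begin{proof}
Define $j$ by $\ell_{j-1}<\ell\leq\ell_j$, so that $3d_{j-2}\leq t\leq3d_{j-1}$. In this range, the definition of $\Gamma$ gives
\[
t\,\gamma(t/K)=K\,\Gamma(t/K)=\max\big(d_{j-1},\ t-2d_{j-1}+f_j\big).
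\]
Let $U$ be the span of the first $t$ basis vectors. Then $W_{j-1}\subset V_{j-1}\subset U\subset V_j$.

The pieces $P_{j-1,1}$ and $P_{j-1,2}$ lie in $W_{j-1}$. By Lemma~\ref{lem:cover}, each coset of $W_{j-1}$ in $V_j$ therefore contains at least $\mu_j/4$ elements of level $j$. So $U$ contains at least $q^{t-2d_{j-1}}\mu_j/4$ of them. In the same way, $V_{j-1}$ contains at least $q^{d_{j-2}}\mu_{j-1}/4$ elements of level $j-1$. By \eqref{eq:mu}, and since $d_{j-2}+f_{j-1}=d_{j-1}$, the space $U$ contains at least
\[
\tfrac14\,q^{t\gamma(t/K)-6s_j}
\]
elements of $\mathcal P$ of level $j-1$ or $j$.

Each such element $a$ has $\ell(a)=\ell$ with probability at least $1/\ell_{j+1}$, independently of the others. In that event it is not discarded, and $n_a<(8q)^\ell$. The expected number of these events grows exponentially with $\ell$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely at least half the expected number occur for all large $\ell$. The resulting integers are distinct by Lemma~\ref{lem:sidon}. Finally, $6s_j\leq\frac{27}2s_{j-2}\leq\frac92t/K$, which gives the stated bound.
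\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome for which Lemmas~\ref{lem:basis} and~\ref{lem:count} hold. By Lemma~\ref{lem:sidon}, $S$ is an asymptotic Sidon basis of order $3$. Let $\lambda:=1/(K\log 8q)$.

For large $x$, choose $\ell$ with $(8q)^\ell\leq x<(8q)^{\ell+1}$, and let $t$ be as in Lemma~\ref{lem:count}. Then $t/K=(1+o(1))\lambda\log x$. Since $\gamma$ is continuous and $\gamma(3u)=\gamma(u)$, we have $\gamma(t/K)=\gamma(\lambda\log x)+o(1)$. Also $t\log q\geq(1-1/K)\log x$, because $q\geq65^{3K}$. As $\frac38\leq\gamma\leq\frac12$, Lemma~\ref{lem:count} gives
\[
\frac{\log S(x)}{\log x}\geq\Big(\gamma(\lambda\log x)-\frac5K-o(1)\Big)\Big(1-\frac1K\Big)\geq\gamma(\lambda\log x)-\frac6K\geq\gamma(\lambda\log x)-\eps
\]
for all large $x$. Assertion (i) follows because $\gamma\geq3/8$. Assertion (ii) follows because $\gamma=1/2$ at the points $6,12,18,36,54,\ldots$, whose consecutive ratios are at most $2$.
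\end{proof}

\appendix
\section{Auxiliary sets}\label{app}

Algebraic Sidon sets which are bases of order $3$ in finite groups appear in Cilleruelo's work \cite{CilBases}. We need a two-coloured version for the parabola.

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
Fix $(u,w)\in\F_q^2$ and consider the equation
\[
\pi(x_1)+\pi(x_2)+\pi(x_3)=(u,w).
\]
Let $\zeta\in\F_q$ be a primitive cube root of unity. The forms $Y=x_1+\zeta x_2+\zeta^2x_3$ and $Z=x_1+\zeta^2x_2+\zeta x_3$ are coordinates on the plane $x_1+x_2+x_3=u$. In them, the remaining condition reads $2YZ=3w-u^2$. So there are at least $q-1$ solutions.

By \eqref{eq:chord}, a given element of $\F_q$ occurs in at most $6$ solutions. At most $6$ solutions have two equal entries, since $2x^2+(u-2x)^2=w$ has at most two roots. We can therefore select greedily at least $(q-13)/18$ pairwise disjoint solutions, each with three distinct nonzero entries.

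Give $0$ the colour $0$, and colour the other elements of $\F_q$ with $0$ or $1$ independently and uniformly. Let $A_0$ and $A_1$ be the images of the two colour classes under $\pi$. Each selected solution has a prescribed colour pattern with probability $1/8$. The probability that some $(u,w)$ has no solution with pattern $(0,0,0)$, or none with pattern $(0,0,1)$, is thus at most $2q^2(7/8)^{(q-13)/18}$. This is less than $1$ for large $q$.
\end{proof}

\end{document}
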